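# A short proof of the sharp size of chaos for mean field Gibbs measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ren and Wang proved that, under a non-linear log-Sobolev inequality, the $k$-particle marginal of a mean field Gibbs measure is within $O(k^2/N^2)$ of a product measure in relative entropy. No smallness of the interaction is required. Their proof solves a hierarchy of inequalities with a suboptimal rate, feeds the result back, and solves the hierarchy again. We give a short proof with no bootstrap, under the same hypotheses and with better constants. Swapping two particles shows directly that the main error term has the sharp order, and the theorem follows by looking at the maximum of one ratio.

## 1. Setting and result

Let $\mathcal X$ be $\mathbb T^d$ or $\mathbb R^d$. Let $V:\mathcal X\to\mathbb R$ and $W:\mathcal X^2\to\mathbb R$ be $C^1$, with $W$ symmetric. Define the probability measures

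$$
P(dx)\propto\exp\Big(-\sum_{i=1}^N V(x_i)-\frac1{2N}\sum_{i,j=1}^N W(x_i,x_j)\Big)dx \quad\text{on }\mathcal X^N,
$$

$$
\Pi[\nu](dx)\propto\exp\Big(-V(x)-\int W(x,y)\,\nu(dy)\Big)dx\quad\text{on }\mathcal X .
$$

We keep the standing assumptions of Ren and Wang [RW]: these measures are well defined, and $\Pi$ has a fixed point $m_*$ with finite second moment. Measures are identified with their densities. The centred force is

$$
K(x,y)=\nabla_1W(x,y)-\int\nabla_1W(x,z)\,m_*(dz),\qquad K\nu(x)=\int K(x,y)\,\nu(dy).
$$

We write $H$ for relative entropy. As in [RW], the two relative Fisher informations are

$$
I(\nu|m_*)=\int\Big|\nabla\log\frac{\nu}{m_*}\Big|^2d\nu,\qquad
I(\nu|\Pi[\nu])=\int\Big|\nabla\log\frac{\nu}{m_*}+K\nu\Big|^2d\nu .
$$

Let $(X_1,\dots,X_N)$ have the exchangeable law $P$, and let $P_k$ be the law of $(X_1,\dots,X_k)$. For $1\le k\le N$ put

$$
\nu_k=\operatorname{Law}(X_1\mid X_2,\dots,X_k),\qquad h_k=\mathbb E\,H(\nu_k|m_*),
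$$

so that $\nu_1=P_1$. By exchangeability and the chain rule,

$$
H(P_k|m_*^{\otimes k})=h_1+\dots+h_k. \tag{1}
$$

The hypotheses of [RW, Theorem 1] are the following, with $\rho>0$ and $\gamma,M\ge0$.

* **(LS)** $2\rho H(\nu|m_*)\le I(\nu|m_*)$ for all $\nu$.
* **(NLS)** $2\rho H(\nu|m_*)\le I(\nu|\Pi[\nu])$ for all $\nu$.
* **(T)** $|K\nu(x)-K\mu(x)|^2\le\gamma H(\nu|\mu)$ for all $x$ and $\nu$, whenever $\mu$ is $m_*$ or one of the conditional laws $\nu_k$.
* **(M)** $\mathbb E|K(X_1,X_1)|^2\le M$ and $\mathbb E|K(X_1,X_2)|^2\le M$.

**Theorem 1.** *Assume (LS), (NLS), (T) and (M), and put*

$$
a=\frac\gamma\rho,\qquad B=\frac{(6+3a+a^2)M}{\rho N^2}.
$$

*Then for all $1\le k\le N$,*

$$
h_k\le B\,(k+a),\qquad H(P_k|m_*^{\otimes k})\le\frac B2\big(k^2+(1+2a)k\big).
$$

### Previous results

Ben Arous and Zeitouni [BZ] obtained the rate $O(k/N)$ from a global entropy bound. Lacker [L] proved the rate $O(k^2/N^2)$ for weak interactions, and showed by a Gaussian example that it is optimal. Ren and Wang [RW, Theorem 1] removed the smallness condition. Under the four hypotheses above they proved

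$$
h_k\le\frac{36(1+a)^3M}{\rho N^2}(k+3a),\qquad
H(P_k|m_*^{\otimes k})\le\frac{18(1+a)^3M}{\rho N^2}\big(k^2+(1+6a)k\big).
$$

Since $6+3a+a^2\le6(1+a)^2$, Theorem 1 implies both bounds and improves each by a factor of at least $6(1+a)$.

I know of no other proof of their theorem. Among later works, Wang [W] simplifies a version of the concentration estimate used in [RW] to verify (T). Zhang [Z] treats Rényi divergences for weak interactions. Arnese and Lacker [AL] obtain sharp rates for dynamics with non-pairwise interactions, uniformly in time under strong displacement convexity.

### What is new

Applying (NLS) to conditional laws, and comparing neighbouring conditional laws through the increment $h_{k+1}-h_k$, are ideas of [RW]. The formula for the logarithmic gradient of a marginal, and the bound on a covariance by conditioning on two particles, go back to [L]. All of these are proved again below. Two ingredients are new in this problem.

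1. **A cancellation.** The main error is the difference between the force exerted by $k$ observed particles and the conditional mean force exerted by $k$ unobserved ones. Ren and Wang compare each of the two with the force under $m_*$. Those comparisons are sharp only once some chaos is already known, which is why they need a bootstrap. We show that the difference has the sharp order for *every* exchangeable law satisfying (M). The device is a form of the classical symmetrization by a second sample [VC].

2. **A single extremal argument.** We consider an index at which $h_k/(k+a)$ is largest. Each of the two possible cases bounds this maximum at once.

This removes the preliminary bound $h_k=O(k^2/N^2)$, the separate crude and refined error estimates, the error term coupling every level to $h_N$, and both supersolution constructions of [RW, Section 3].

Section 2 is the whole proof of Theorem 1. Section 3 is a complement. It shows that the same argument makes the concentration theory of [RW] unnecessary for the two applications in which they use it.

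## 2. Proof of Theorem 1

Write $\|Z\|^2=\mathbb E|Z|^2$ and $\mathbb E_k=\mathbb E[\,\cdot\mid X_1,\dots,X_k]$, and put

$$
\xi_j=K(X_1,X_j),\qquad S=\frac1N\sum_{j=1}^N\xi_j .
$$

By (M), $\|\xi_j\|^2\le M$ for every $j$.

The formulas for $P$ and $m_*$ give $\nabla_1P=(\nabla\log m_*(x_1)-S)P$. Integrate over $x_{k+1},\dots,x_N$ and divide by $P_k$. As a function of $x_1$, $P_k$ is proportional to $\nu_k$, so

$$
\nabla\log\frac{\nu_k}{m_*}(X_1)=-\mathbb E_kS. \tag{2}
$$

(Fubini's theorem justifies this for weak derivatives. Indeed, $\nabla_1\log P$ is the sum of $\xi_1-S\in L^2(P)$ and the continuous function $-\nabla V(x_1)-\nabla_1W(x_1,x_1)$ of $x_1$ alone.)

For $k<N$ let $\nu_k^+=\operatorname{Law}(X_N\mid X_1,\dots,X_k)$. Exchangeability gives

$$
\mathbb E_k\xi_j=K\nu_k^+(X_1)\ \text{ for all } j>k,\qquad \mathbb E\,H(\nu_k^+|m_*)=h_{k+1}. \tag{3}
$$

### Step 1. The linear inequality

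By (LS) and (2),

$$
2\rho h_k\le\|\mathbb E_kS\|^2\le\|S\|^2\le M .
$$

In particular every $h_k$ is finite.

Expand $\|S\|^2=N^{-2}\sum_{i,j}\mathbb E[\xi_i\cdot\xi_j]$. There are $3N-2$ terms in which $1,i,j$ are not distinct, and each is at most $M$. Every other term equals $\mathbb E[\xi_2\cdot K\nu_2^+(X_1)]$. This is at most $\sqrt{\gamma Mh_3}$, by Cauchy–Schwarz, (T) with $\mu=m_*$, and (3). With the convention $h_3=0$ when $N\le2$, we get

$$
2\rho h_k\le\frac{3M}N+\sqrt{\gamma Mh_3}\qquad(1\le k\le N). \tag{4}
$$

### Step 2. The non-linear inequality and the swap

Let $k\le N/2$, and put $D=\frac1N\sum_{j=1}^k(\xi_j-\xi_{k+j})$.

For $1\le i<j\le k$, swapping $X_j$ and $X_{k+j}$ preserves $P$, leaves $\xi_i-\xi_{k+i}$ unchanged, and changes the sign of $\xi_j-\xi_{k+j}$. (The swap does not move $X_1$, since $j\ge2$.) The summands of $D$ are therefore orthogonal in $L^2$, and

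$$
\|D\|^2\le\frac{4kM}{N^2}. \tag{5}
$$

Now $S-D$ is an average of $N$ terms $\xi_j$, with repetitions, all having $j>k$. So (3) gives $\mathbb E_kS=\mathbb E_kD+K\nu_k^+(X_1)$. Apply (NLS) to $\nu_k$, and then use (2), (5) and (T):

$$
\begin{aligned}
2\rho h_k&\le\|\mathbb E_kS-K\nu_k(X_1)\|^2\\
&\le2\|D\|^2+2\|K\nu_k^+(X_1)-K\nu_k(X_1)\|^2\\
&\le\frac{8kM}{N^2}+2\gamma\,\mathbb E\,H(\nu_k^+|\nu_k).
\end{aligned}
$$

By exchangeability, $\nu_k$ is also the law of $X_N$ given $X_2,\dots,X_k$. Hence

$$
\mathbb E\,H(\nu_k^+|\nu_k)=\mathbb E\log\frac{\nu_k^+}{m_*}(X_N)-\mathbb E\log\frac{\nu_k}{m_*}(X_N)=h_{k+1}-h_k .
$$

We have shown that

$$
h_k\le\frac{4kM}{\rho N^2}+a\,(h_{k+1}-h_k)\qquad(1\le k\le N/2). \tag{6}
$$

### Step 3. The maximum

Let $A=\max_{1\le j\le N}h_j/(j+a)$, and let $k$ attain the maximum.

If $k\le N/2$, then $h_{k+1}-h_k\le A$, so (6) gives

$$
A(k+a)\le\frac{4kM}{\rho N^2}+aA .
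$$

Thus $A\le4M/(\rho N^2)\le B$.

If $k>N/2$, use (4), the bound $h_3\le(3+a)A$, and $\sqrt{uv}\le(u+v)/2$:

$$
\rho NA\le2\rho h_k\le\frac{3M}N+\sqrt{\rho NA\cdot\frac{a(3+a)M}{N}}\le\frac{\rho NA}2+\frac{\rho NB}2. \tag{7}
$$

Again $A\le B$.

This is the first bound of the theorem. Summing it and using (1) gives the second. ∎

## 3. Complement: Lipschitz forces without hypothesis (T)

For flat semi-convex interactions with Lipschitz force, and for the quartic Curie–Weiss model, Ren and Wang verify (T) by proving a defective Talagrand inequality for conditioned particle systems and then tightening it [RW, Theorems 2 and 3]. This can be avoided by running Section 2 with a quadratic form in place of the entropy. Domination of the force by a quadratic form, as in (8) below, also appears in [W, Assumption R].

A symmetric kernel $U$ of quadratic growth is of *positive type* if $\iint U\,d\sigma\,d\sigma\ge0$ for every signed measure $\sigma$ with zero mass and finite second moment.

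We use two standard consequences of (LS) with constant $\rho_0$ on $\mathbb R^d$. The first is Talagrand's inequality $\mathcal W_2^2(\nu,m_*)\le2H(\nu|m_*)/\rho_0$, where $\mathcal W_2$ is the quadratic Wasserstein distance [OV, BGL]. The second is the Poincaré inequality, which bounds the total variance by $\operatorname{Var}m_*\le d/\rho_0$.

**Theorem 2.** *Let $\mathcal X=\mathbb R^d$, and let $P$ have finite second moment. Suppose that $W=W_+-W_-$, where $W_\pm$ are $C^2$ kernels of positive type with $\|\nabla^2_{1,2}W_\pm\|_{\rm op}\le L_\pm$ everywhere, and $L=L_++L_->0$. Assume (NLS) with constant $\rho$ and (LS) with constant $\rho_0\ge\rho$. Put*

$$
a=\frac{2L^2}{\rho\rho_0},\qquad C=4a(6+3a+a^2).
$$

*If $N^2\ge C(1+a)^2$, then for all $1\le k\le N$,*

$$
H(P_k|m_*^{\otimes k})\le\frac{Cd\,(k+a)^2}{N^2}.
$$

*Proof.* Put $\gamma=2L^2/\rho_0$, so that $a=\gamma/\rho$. The function $K(x,\cdot)$ is $L$-Lipschitz and has mean zero under $m_*$. So (M) holds with $M=L^2\,\mathbb E|X_1-Y|^2<\infty$, where $Y\sim m_*$ is independent of $X_1$. Define $B$ as in Theorem 1.

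For $\sigma$ of zero mass let

$$
Q(\sigma)=\frac{\rho_0}{2L}\iint(W_++W_-)\,d\sigma\,d\sigma .
$$

We claim that for all probability measures $\mu,\nu$ with finite second moment,

$$
Q(\nu-m_*)\le H(\nu|m_*),\qquad |K\nu(x)-K\mu(x)|^2\le\gamma\,Q(\nu-\mu). \tag{8}
$$

The bound on the mixed derivatives gives

$$
|W_\pm(x,y)-W_\pm(x',y)-W_\pm(x,y')+W_\pm(x',y')|\le L_\pm|x-x'|\,|y-y'| .
$$

Integrating against two independent copies of an optimal coupling yields $Q(\nu-m_*)\le\frac{\rho_0}2\mathcal W_2^2(\nu,m_*)$. Talagrand's inequality now gives the first claim.

For the second, let $e$ be a unit vector and $\sigma=\nu-\mu$. Apply Cauchy–Schwarz for the forms $W_\pm$ to $(\delta_{x+te}-\delta_x)/t$ and $\sigma$, and let $t\to0$. The difference quotients are $L_\pm$-Lipschitz in $y$, so dominated convergence gives

$$
\Big|\int e\cdot\nabla_1W_\pm(x,y)\,\sigma(dy)\Big|\le\Big(L_\pm\iint W_\pm\,d\sigma\,d\sigma\Big)^{1/2}.
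$$

Adding the two bounds and applying Cauchy–Schwarz in $\mathbb R^2$ proves (8).

Put $z_k=\mathbb E\,Q(\nu_k-m_*)$, so that $0\le z_k\le h_k$, and set $z_3=0$ if $N\le2$. Since $Q$ is quadratic and $\mathbb E[\nu_k^+\mid X_2,\dots,X_k]=\nu_k$,

$$
\mathbb E\,Q(\nu_k^+-\nu_k)=z_{k+1}-z_k .
$$

Hypothesis (T) was used once in Step 1 and once in Step 2. Using (8) in these two places gives

$$
2\rho h_k\le\frac{3M}N+\sqrt{\gamma Mz_3}\quad(k\le N),\qquad
h_k\le\frac{4kM}{\rho N^2}+a(z_{k+1}-z_k)\quad(k\le N/2). \tag{9}
$$

As $z_k\le h_k$, the sequence $(z_k)$ satisfies (4) and (6). Step 3 used nothing else, so $z_k\le B(k+a)$.

If $k\le N/2$, summing the second inequality of (9) gives

$$
h_1+\dots+h_k\le Bk^2+aB(k+1+a)\le B(k+a)^2 .
$$

If $k>N/2$, the first inequality of (9), estimated as in (7) with $B$ in place of $A$, gives $h_j\le NB/2\le Bk$ for all $j$. In both cases,

$$
H(P_k|m_*^{\otimes k})\le B(k+a)^2. \tag{10}
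$$

It remains to bound $B$. Couple $X_1$ optimally with a variable of law $m_*$, independently of $Y$. Then

$$
M\le L^2\big(2\mathcal W_2^2(P_1,m_*)+4\operatorname{Var}m_*\big)\le2\gamma(h_1+d),
$$

so $B\le C(h_1+d)/(2N^2)$. By (10) with $k=1$ and the assumption on $N$, we get $h_1\le(h_1+d)/2$. Since $h_1$ is finite, $h_1\le d$. Hence $B\le Cd/N^2$, and (10) finishes the proof. ∎

The Lipschitz case of [RW, Proposition 5] has an interaction of this form. So does the Curie–Weiss model of [RW, Proposition 6], with $W_+=0$ and $W_-(x,y)=Jxy$. In both cases the rate $O(k^2/N^2)$ therefore follows from the one-particle inequalities (LS) and (NLS) verified there, with no concentration estimate for the particle system.

## References

[AL] M. Arnese and D. Lacker, *Sharp propagation of chaos for mean field Langevin dynamics, control, and games*, arXiv:2603.10988 (2026).

[BZ] G. Ben Arous and O. Zeitouni, *Increasing propagation of chaos for mean field models*, Ann. Inst. H. Poincaré Probab. Statist. 35 (1999), 85–102.

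[BGL] S. Bobkov, I. Gentil and M. Ledoux, *Hypercontractivity of Hamilton–Jacobi equations*, J. Math. Pures Appl. 80 (2001), 669–696.

[L] D. Lacker, *Quantitative approximate independence for continuous mean field Gibbs measures*, Electron. J. Probab. 27 (2022), 1–21.

[OV] F. Otto and C. Villani, *Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality*, J. Funct. Anal. 173 (2000), 361–400.

[RW] Z. Ren and S. Wang, *Size of chaos for Gibbs measures of mean field interacting diffusions*, Probab. Theory Related Fields (2025), doi:10.1007/s00440-025-01435-z. Numbering follows arXiv:2411.14236.

[VC] V. Vapnik and A. Chervonenkis, *On the uniform convergence of relative frequencies of events to their probabilities*, Theory Probab. Appl. 16 (1971), 264–280.

[W] S. Wang, *Large-scale concentration and relaxation for mean-field Langevin particle systems*, arXiv:2508.16428 (2025).

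[Z] M. S. Zhang, *Sharp propagation of chaos in Rényi divergence*, arXiv:2601.10076 (2026).
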